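\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{\textbf{\Large Short proofs of the local estimates and the existence theorem
for the $\sigma_2$-curvature equation with boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
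X. Chen and W. Wei obtained local $C^2$ estimates for conformal metrics with prescribed
$\sigma_2$-curvature and prescribed nonnegative boundary mean curvature, together with an
existence theorem on three- and four-manifolds whose boundary has no umbilic point. We give
short proofs of both. The estimates follow from one algebraic identity and a logarithmic
barrier. For existence, interior bubbles are excluded by the second variation of arc length,
and boundary bubbles by averaging over hemispheres.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Prescribing the $\sigma_2$-curvature in a conformal class is a fully nonlinear analogue of the
Yamabe problem that goes back to Viaclovsky \cite{Via} and Chang, Gursky and Yang \cite{CGY}.
When there is a boundary one also prescribes its mean curvature, as Escobar \cite{Escobar} did
for the scalar curvature. The aim of this paper is to simplify the proofs of the two main
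theorems of Chen and Wei \cite{CW} on this problem.

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge3$ with nonempty
boundary and inward unit normal $\nu$. We write $L=-\nabla\nu$ for the second fundamental form
of $\pa M$, $h_g=\tr L/(n-1)$ for the mean curvature and $\mathring L=L-h_gg$. Let
$A_g=\frac1{n-2}\big(\Ric_g-\frac{R_g}{2(n-1)}g\big)$ be the Schouten tensor. The Schouten
tensor and the mean curvature of $g_u=e^{-2u}g$ are
\[
A_u=\nabla^2u+\ud u\otimes\ud u-\tfrac12|\nabla u|^2g+A_g,\qquad
h_{g_u}=e^u(\pa_\nu u+h_g).
\]
For a symmetric two-tensor $W$ with eigenvalues $\lambda(W)$ relative to $g$, put
$\sigma_2(W)=\frac12\big((\tr W)^2-|W|^2\big)$. The condition $\lambda(W)\in\Gamma_2^+$ means
that $\tr W>0$ and $\sigma_2(W)>0$.

\begin{convention}
Latin indices run from $1$ to $n$ and Greek indices from $1$ to $n-1$. Repeated indices are
summed unless stated otherwise.
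\end{convention}

We study the problem
\begin{equation}\label{eq:general}
\begin{cases}
\sigma_2^{1/2}(A_u)=f(x,u),\quad\lambda(A_u)\in\Gamma_2^+&\text{in }M,\\
\pa_\nu u+h_g=\kappa(x,u)&\text{on }\pa M.
\end{cases}
\end{equation}
Its geometric case, which says that $g_u$ has $\sigma_2$-curvature $f(x)$ and mean curvature
$c(x)$, is
\begin{equation}\label{eq:geometric}
\begin{cases}
\sigma_2^{1/2}(A_u)=fe^{-2u},\quad\lambda(A_u)\in\Gamma_2^+&\text{in }M,\\
\pa_\nu u+h_g=ce^{-u}&\text{on }\pa M.
\end{cases}
\end{equation}

Interior estimates are due to Guan and Wang \cite{GW}, with a shorter proof by S. Chen
\cite{Chen05}, and gradient estimates up to the boundary to Jin, Li and Li \cite{JLL}. Second
derivatives were estimated near the boundary under various umbilicity assumptions in
\cite{Chen07,Chen09,Jin,JLL}, and globally on Euclidean domains with $c>0$ in \cite{JT}.
Li and Nguyen \cite{LN12} showed that the local estimate fails for $c<0$. The case of an
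arbitrary boundary with $c\ge0$ was treated in \cite{CW}. We prove that result in the following
form.

\begin{theorem}\label{thm:local}
Let $n\ge3$, and let $f(x,z)>0$ and $\kappa(x,z)\ge0$ be smooth on $\overline M\times\R$. Let
$\cO'\Subset\cO$ be relatively open subsets of $\overline M$, and let $u\in C^4(\cO)$ solve
\eqref{eq:general} in $\cO$. Suppose that $1/f$, $f$, $\kappa$ and the first and second partial
derivatives of $f$ and $\kappa$ are bounded by $K$ at the points $(x,u(x))$, $x\in\cO$. Then
\[
|\nabla u|+|\nabla^2u|\le C\qquad\text{in }\cO',
\]
where $C$ depends only on $n$, $g$, $K$ and $\mathrm{dist}_g(\cO',\overline M\setminus\cO)$.
The bound for $|\nabla u|$ does not require the bound on $1/f$.
\end{theorem}

Theorem 1.1 of \cite{CW} is the case $\kappa=c(x)e^{-z}$, with $c$ extended near $\pa M$ to be
constant along normal geodesics. (The dependence on $|f_z|$ is left implicit in that statement;
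it is listed in both lemmas from which the statement is deduced.)

We keep the order of the estimates in \cite{CW}: first the tangential trace
$T=\sum_\alpha W_{\alpha\alpha}$ of $W=A_u$, using their test function, and then the double
normal derivative. In \cite{CW} the first step needs a long term-by-term analysis of third
derivatives. The second uses a barrier containing a power $7/5$ and splits into cases according
to the eigenvalues of $(W_{\alpha\beta})$. The later paper \cite{CW2} uses the same barrier for
a global estimate, and obtains a local one when $n=3$. Here both steps rest on the identity
\begin{equation}\label{eq:intro}
2\,T\tr W=T^2+\sum_{(i,j)\ne(n,n)}W_{ij}^2+2\sigma_2(W).
\end{equation}
It shows that the single quantity $(T\tr W)^{1/2}$ controls $f$ and every entry of $W$ except
$W_{nn}$. The third derivatives are then absorbed in a few lines, and the standard logarithmic
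barrier for boundary gradient estimates \cite[Chapter 14]{GT} bounds the double normal
derivative. For related equations in dimension three, direct double normal estimates were found
by Qiu and Zhang \cite{QZ} and, with exponential barriers, by Qiu \cite{Qiu}.

The second result is Theorem 1.2 of \cite{CW}.

\begin{theorem}\label{thm:existence}
Let $n=3$ or $4$. Assume that $\lambda(A_g)\in\Gamma_2^+$, that $h_g\ge0$, and that
$\mathring L\neq0$ at every point of $\pa M$. Then \eqref{eq:geometric} has a smooth solution
for all $0<f\in C^\infty(\overline M)$ and $0\le c\in C^\infty(\pa M)$.
\end{theorem}

In these dimensions $\lambda(A_u)\in\Gamma_2^+$ implies $\Ric_{g_u}\ge0$ \cite{GVW}. This is the
basis of the compactness theorems on closed manifolds in \cite{GV07,LN14,TW}, and of the proof in
\cite{CW}. That proof goes through isolated simple blow-up points, B\^ocher-type theorems for
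degenerate limit equations, and volume comparison for the limit metric. We rescale only once, at
the minimum of $u$. An interior bubble contradicts the argument of Frankel \cite{Frankel}. For a
boundary bubble, differential inequalities for the mean of $u$ over hemispheres show that the
blow-up point is umbilic.

Section \ref{sec:local} proves Theorem \ref{thm:local} using only the maximum principle. Section
\ref{sec:blowup} rules out blow-up, and Section \ref{sec:existence} deduces Theorem
\ref{thm:existence}. The outside results used in these two sections are the Liouville theorems
of A. Li and Y. Y. Li, standard elliptic regularity and degree theory. No result of
\cite{CW,CW2} is used.

\section{Local estimates}\label{sec:local}

Let $d$ be the distance to $\pa M$. Near $\pa M$ set $\nu=\nabla d$ and $h=-\Delta d/(n-1)$, so
that $h=h_g$ on $\pa M$. We compute in orthonormal frames with $e_n=\nu$, and subscripts on
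functions denote covariant derivatives. Since $|\nabla d|=1$, we have $d_{in}=0$. The boundary
condition reads $u_n=\varphi$, where
\[
\varphi(x)=\kappa(x,u(x))-h(x).
\]

We work in a small closed half ball $B_{5r}^+\subset\cO$ in Fermi coordinates $x=(x',x_n)$,
$x_n=d$. The constants $C$, and those implied by $O(\cdot)$, depend on $n$, $r$, $K$ and on
bounds for $g$, $g^{-1}$ and finitely many derivatives of $g$ in these coordinates.

Put $W=A_u$, $\sigma=\tr W$ and $F=\sigma g-W$. The equation says that
\begin{equation}\label{eq:quadratic}
\sigma^2=|W|^2+2f^2,\qquad\sigma>0.
\end{equation}
Hence $f\le\sigma$, $|W|<\sigma$ and $0<F<2\sigma g$. Differentiating \eqref{eq:quadratic} in the
direction $e_k$ gives, with no sum over $k$,
\begin{equation}\label{eq:diff}
F^{ij}W_{ij,k}=(f^2)_k,\qquad
F^{ij}W_{ij,kk}=|\nabla_kW|^2-(\nabla_k\sigma)^2+(f^2)_{kk},
\end{equation}
where $f^2$ stands for the function $f(x,u(x))^2$. The linearized operator, acting on functions
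and on tensors, is
\[
\cL=F^{ij}\nabla_i\nabla_j+\big(2F^{ij}u_i-(n-1)\sigma u_j\big)\nabla_j .
\]
Since $W_{ij,k}=u_{ijk}+u_{ik}u_j+u_iu_{jk}-u_lu_{lk}g_{ij}+O(1)$, the first identity in
\eqref{eq:diff} and the Ricci identity give the first of the bounds
\begin{equation}\label{eq:first}
|\cL\nabla u|\le C\sigma(1+|\nabla u|),\qquad
|\cL u|+|\cL\varphi|\le C\sigma(1+|\nabla u|^2).
\end{equation}
The second follows from $F^{ij}W_{ij}=2f^2$ and the chain rule.

To pass from $B^+_{(j+1)r}$ to $B^+_{jr}$ we use a radial cut-off function $0\le\eta\le1$,
equal to $1$ for $|x|\le jr$ and to $0$ for $|x|\geq(j+1)r$. Then $\pa_\nu\eta=0$ on $\pa M$.
Let $a\ge0$ be a constant and suppose that $\eta^2e^{ad}E$ attains a positive maximum. At a
boundary maximum point,
\begin{equation}\label{eq:bmax}
\pa_\nu E+aE\le0.
\end{equation}
At an interior maximum point a multiple of $\eta^{-2}e^{-ad}$ touches $E$ from above, so that,
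with $C$ depending also on $a$,
\begin{equation}\label{eq:imax}
|\nabla E|\le C\eta^{-1}E,\qquad
\cL E\le C\sigma E\big(\eta^{-2}+\eta^{-1}|\nabla u|\big).
\end{equation}

\subsection{Gradient}

The first lemma is a version of the estimates in \cite{GW,JLL}. We include a proof to obtain the
stated dependence on the data.

\begin{lemma}\label{lem:gradient}
We have $|\nabla u|\le C$ in $B^+_{4r}$, with $C$ independent of the bound on $1/f$.
\end{lemma}

\begin{proof}
Let $Z=\nabla u-\varphi\nu$ and $E=|Z|^2$. On $\pa M$ the field $Z$ is tangential, and
differentiating the boundary condition gives $u_{n\alpha}=O(1+|Z|)$. Thus
$|\pa_\nu E|=|2u_{n\alpha}u_\alpha|\le C_0E$ at boundary points where $|Z|\ge1$. Take $a=C_0+1$.

Write $p=|\nabla u|$ and $H=\nabla^2u$. It suffices to show that $\eta p\ge1/\ve$ is impossible
at a maximum point of $\eta^2e^{ad}E$, if $\ve$ is small in terms of the data. By
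\eqref{eq:bmax} such a point is interior. There $Z=\nabla u+O(1)$, $\nabla Z=H+O(p)$, and
$\cL Z=O(\sigma p^2)$ by \eqref{eq:first}. Hence $\cL E\ge\tr(HFH)-C\sigma p^3$, and
\eqref{eq:imax} gives, for $e=Z/|Z|$,
\begin{equation}\label{eq:gradmax}
|He|\le C\ve p^2,\qquad\tr(HFH)\le C\ve\sigma p^4.
\end{equation}
It follows that $We=\frac12p^2e+O(\ve p^2)$. Since
$\Delta u=\sigma+\frac{n-2}2p^2-\tr A_g$, we get
\[
\sqrt n\,|H|\ge\Delta u\ge\sigma\ge|We|\ge p^2/4,\qquad\text{and then}\qquad
|HWe|\le C\ve p^2|H|.
\]
Now $2\sigma F=\sigma^2g-W^2+F^2\ge|W|^2g-W^2$. In an orthonormal basis $\{\xi_i\}$ containing
$e$, therefore,
\[
2\sigma\tr(HFH)\ge\sum_i\big(|H|^2|W\xi_i|^2-|HW\xi_i|^2\big)
\ge|H|^2|We|^2-|HWe|^2\ge\frac{\sigma^2p^4}{32n},
\]
because every summand is nonnegative. This contradicts \eqref{eq:gradmax} for small $\ve$.
\end{proof}

\subsection{Trace of second tangential derivatives}

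From now on $|\nabla u|\le C$ and $f\ge1/K$. For a symmetric tensor $Y$, let $Y'$ be obtained
from $Y$ by replacing $Y_{nn}$ with $0$. Set
\[
T=\tr W'=F^{nn}>0,\qquad s=\sqrt{2\sigma T}.
\]
Substituting $W_{nn}=\sigma-T$ into \eqref{eq:quadratic} gives \eqref{eq:intro}, that is,
\begin{equation}\label{eq:key}
s^2=T^2+|W'|^2+2f^2.
\end{equation}
We shall use the following consequences without further mention:
\[
1/K\le s\le2\sigma,\qquad T\le s,\qquad|W'|\le s,\qquad
u_{i\alpha}=O(s),\qquad F^{in}=O(s),\qquad u_{nn}=O(\sigma).
\]
For the function $u_n=\langle\nabla u,\nu\rangle$, they and \eqref{eq:first} give
\begin{equation}\label{eq:Lun}
\cL(u_n)=2F^{ij}u_{i\alpha}d_{\alpha j}+O(\sigma)=O(\sigma s).
\end{equation}

Following \cite{Chen05}, consider $V=\nabla^2u+\ud u\otimes\ud u$. Fix $k$, which is not summed.
Differentiating the definition of $W$ twice and commuting derivatives, we find
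\[
F^{ij}W_{ij,kk}=(\cL\nabla^2u)_{kk}+2F^{ij}u_{ik}u_{jk}-(n-1)\sigma\sum_lu_{lk}^2+O(\sigma^2).
\]
By \eqref{eq:first}, $(\cL(\ud u\otimes\ud u))_{kk}=2F^{ij}u_{ik}u_{jk}+O(\sigma)$. As
$2\sum_lu_{lk}^2\ge|We_k|^2-C$ and $(f^2)_{kk}=O(\sigma)$, \eqref{eq:diff} yields
\begin{equation}\label{eq:LV}
(\cL V)_{kk}\ge|\nabla_kW|^2-(\nabla_k\sigma)^2+\sigma|We_k|^2-C\sigma^2.
\end{equation}

\begin{lemma}\label{lem:trace}
We have $T\le C$ in $B^+_{3r}$.
\end{lemma}

\begin{proof}
Let $P=g-\nu\otimes\nu$ and $E=\langle P,V\rangle+au_n$, so that $E=T+O(1)$. We have
$\nabla_\nu P=0$. On $\pa M$, commuting derivatives and using $u_n=\varphi$,
\[
\pa_\nu\langle P,V\rangle=u_{n\alpha\alpha}+O(\sigma)
=\Delta_{\pa M}\varphi+O(\sigma)\ge-C_0\sigma,
\]
with $C_0$ independent of $a$. Take $a=C_0+1$. Since $u_{nn}+T=\sigma+O(1)$, we obtain
$\pa_\nu E+aE\ge\sigma-C$ on $\pa M$. By \eqref{eq:bmax}, the function $\eta^2e^{ad}E$ is bounded
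above by $C$ unless it has a positive maximum at an interior point.

Consider such a point. Because $\nabla_iP=-\nabla_i\nu\otimes\nu-\nu\otimes\nabla_i\nu$,
\eqref{eq:Lun} gives
\[
\cL E=(\cL V)_{\alpha\alpha}-4d_{\alpha\beta}F^{\beta j}V_{\alpha n,j}+O(\sigma^2).
\]
Moreover $V_{\alpha n,j}=W_{nj,\alpha}+O(\sigma)$ by the Ricci identity. Hence \eqref{eq:imax}
and \eqref{eq:LV} imply
\begin{equation}\label{eq:tracemax}
C\eta^{-2}\sigma^2\ge\sum_\alpha\big(Q_\alpha+\sigma|We_\alpha|^2\big),
\end{equation}
where, for fixed $\alpha$ and $Y=\nabla_\alpha W$,
\[
Q_\alpha=|Y|^2-(\tr Y)^2-4d_{\alpha\beta}F^{\beta j}Y_{nj}.
\]

Put $\mu=\tr Y'$. Then $\nabla_\alpha E=\mu+O(s)$, since the other terms in $\nabla_\alpha E$
involve no second derivatives except $u_{i\beta}$. So $|\mu|\le Cs/\eta$ by \eqref{eq:imax}. The
first identity in \eqref{eq:diff} reads
\[
TY_{nn}=\langle W',Y'\rangle-\sigma\mu+(f^2)_\alpha,
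\]
whence $T|Y_{nn}|\le s(|Y'|+C\sigma/\eta)$. Multiplying by $s/T=2\sigma/s$ gives
$s|Y_{nn}|\le2\sigma(|Y'|+C\sigma/\eta)$. Therefore
\begin{align*}
Q_\alpha&\ge|Y'|^2-\mu^2-2|\mu||Y_{nn}|-C\sigma|Y'|-Cs|Y_{nn}|\\
&\ge|Y'|^2-C\eta^{-1}\sigma|Y'|-C\eta^{-2}\sigma^2\ \ge\ -C\eta^{-2}\sigma^2.
\end{align*}
Finally $T^2\le(n-1)|W'|^2$, so \eqref{eq:key} gives
$\sum_\alpha|We_\alpha|^2\ge\frac12|W'|^2\ge(\sigma T-f^2)/n$. Now \eqref{eq:tracemax} becomes
$\sigma^2T\le C\eta^{-2}\sigma^2$. Thus $\eta^2e^{ad}E\le C$ at its maximum point, and the lemma
follows.
\end{proof}

\subsection{Double normal derivative}

This is the only step in which the sign of $\kappa$ is used.

\begin{lemma}\label{lem:normal}
We have $u_{nn}\le C$ on $\pa M\cap B^+_{2r}$.
\end{lemma}

\begin{proof}
The function $\phi=u_n-\varphi=u_n+h-\kappa$ vanishes on $\pa M$. It satisfies $|\phi|\le C_0$
and, by \eqref{eq:first} and \eqref{eq:Lun}, $\cL\phi=O(\sigma s)$. Moreover
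\[
\cL d=\sigma\Delta d-W_{\alpha\beta}d_{\alpha\beta}+2F^{in}u_i-(n-1)\sigma u_n
=-(n-1)\sigma(\phi+\kappa)+O(s).
\]
Since $\kappa\ge0$, we have $\cL d\le Cs$ wherever $\phi\ge0$.

Fix $x_0\in\pa M\cap B^+_{2r}$. On the half ball $|x-x_0|\le r$ consider
\[
\Psi=\phi-C_0r^{-2}|x-x_0|^2-\chi(d),\qquad\chi(d)=b^{-1}\log(1+Nd),
\]
with $b,N>0$ to be chosen. Note that $\chi''=-b\chi'^2$. We have $\Psi\le0$ on the boundary of
the half ball and $\Psi(x_0)=0$.

Suppose that $\Psi$ has a positive maximum. It is attained at an interior point where
$\chi<\phi\le C_0$. At that point $\cL\Psi\le0$ and $\pa_\nu\Psi=0$. The latter gives
$u_{nn}=\chi'+O(1)$, so by Lemma \ref{lem:trace} we get
\[
b\chi'^2T\le C_1(\sigma+\chi')s,\qquad|\sigma-\chi'|\le C_1,
\]
with $C_1$ independent of $b$ and $N$. Choose $b=25C_1K$ and $N=2C_1be^{bC_0}$. Then
$\chi'=Nb^{-1}e^{-b\chi}\ge2C_1$, and so $\sigma/2\le\chi'\le2\sigma$. Consequently
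\[
\tfrac b8\,\sigma s^2=\tfrac b4\,\sigma^2T\le b\chi'^2T\le3C_1\sigma s,
\]
which contradicts $s\ge1/K$. Thus $\Psi\le0$. It follows that $\pa_\nu\phi(x_0)\le N/b$, and
hence $u_{nn}(x_0)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemmas \ref{lem:trace} and \ref{lem:normal}, $\sigma\le C$ on $\pa M\cap B^+_{2r}$. Let
$E=\tr V=\sigma+O(1)$, and note that $\nabla E=\nabla\sigma+O(\sigma)$. If $\eta^2E$ has a
positive maximum at an interior point, then $|\nabla\sigma|\le C\sigma/\eta$ there by
\eqref{eq:imax}. Summing \eqref{eq:LV} over $k$ and using \eqref{eq:imax} again,
\[
\sigma(\sigma^2-2f^2)=\sigma|W|^2\le C\eta^{-2}\sigma^2 .
\]
So $\eta^2E\le C$ in all cases, and $|\nabla^2u|\le\sigma+C\le C$ in $B^+_r$.

On a ball disjoint from $\pa M$, the proof of Lemma \ref{lem:gradient} with $Z=\nabla u$ and
$a=0$, the inequality \eqref{eq:LV} and the preceding paragraph apply in any orthonormal frame,
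and there is no boundary case. Covering $\cO'$ by half balls and balls of controlled size
completes the proof.
\end{proof}

\section{Blow up analysis}\label{sec:blowup}

In this section $n=3$ or $4$, and $h_g\ge0$. Fix smooth functions $f,\psi>0$ on $\overline M$
and $c\ge0$ on $\pa M$. For constants $a\ge0$ and $0\le b\le1$ we consider
\begin{equation}\label{eq:family}
\begin{cases}
\sigma_2^{1/2}(A_u)=fe^{-2u}+a\psi,\quad\lambda(A_u)\in\Gamma_2^+&\text{in }M,\\
\pa_\nu u+h_g=ce^{-u}+bh_g&\text{on }\pa M.
\end{cases}
\end{equation}
This is of the form \eqref{eq:general} once $c$ and $h_g$ are extended to smooth nonnegative
functions on $\overline M$. Every solution has $h_{g_u}\ge0$.

\subsection{Prior results}

We need the following classification. See also \cite[Theorem 1.1]{CLL} for the half space.

\begin{theorem}[A. Li and Y. Y. Li \cite{LL05,LL06}]\label{thm:Liouville}
Let $f_0>0$ and $c_0$ be constants. Let $u$ be a $C^2$ function on Euclidean $\R^n$ or
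$\overline{\R^n_+}$ with $\sigma_2^{1/2}(A_u)=f_0e^{-2u}$ and $\lambda(A_u)\in\Gamma_2^+$. In the
second case assume also that $\pa_nu=c_0e^{-u}$ on $\pa\R^n_+$. Then
$e^u=\alpha+\beta|x-\bar x|^2$ for some $\alpha,\beta>0$ and $\bar x\in\R^n$.
\end{theorem}

We also use standard regularity theory. Solutions of \eqref{eq:general} of class $C^{2,\gamma}$
are smooth. If $u$ is bounded in $C^2$ and $f(x,u)$ is bounded away from zero, then
$\lambda(A_u)$ stays in a compact subset of $\Gamma_2^+$, where the equation is concave and
uniformly elliptic. The Evans--Krylov estimate, its version for oblique boundary conditions
\cite{LT} and Schauder theory \cite{GT} then bound all derivatives of $u$ locally.

Finally we recall the observation of \cite{GVW}. If $\lambda(W)\in\Gamma_2^+$, $\sigma=\tr W$
and $\lambda$ is an eigenvalue of $W$, then
$\sigma^2>|W|^2\ge\lambda^2+(\sigma-\lambda)^2/(n-1)$. This gives
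$-\frac{n-2}n\sigma<\lambda<\sigma$. For $n=3,4$ it follows that
\begin{equation}\label{eq:cone}
-\frac{\tr W}{n-2}\,g\le W\le(\tr W)\,g.
\end{equation}
These inequalities are unchanged if $g$ is replaced by a conformal metric. For $W=A_u$ the first
one says that $\Ric_{g_u}\ge0$.

\subsection{Behavior outside a boundary bubble}

Far from the center of a bubble, $r\pa_ru$ is close to $2$. The next lemma shows that near a
boundary point this forces $\mathring L$ to be small.

\begin{lemma}\label{lem:neck}
There are constants $S_0,C>0$, depending only on $(M,g)$, with the following property. Let
$u\in C^\infty(\overline M)$ satisfy $\lambda(A_u)\in\Gamma_2^+$ and $h_{g_u}\ge0$. Let $x$ be
Fermi coordinates centered at $q\in\pa M$, and let $r=|x|$. If $r\pa_ru\ge2-\delta$ on the
hemisphere $r=r_1$, where $\delta\ge0$, then
\[
|\mathring L(q)|\le C\big(S(\delta+r_1)+S^{-1/2}\big)\qquad\text{whenever }S_0\le S\le1/r_1.
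\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $(M,g)$. Put $\kappa=\pa_\nu u+h_g\ge0$ on $\pa M$,
and $\theta=x/r$.

\medskip
\emph{Step 1: Inversion.} Extend $(M,g)$ smoothly across $\pa M$, and let $\omega$ be the squared
distance from $q$. Then $\omega=r^2+O(r^3)$, $|\nabla\omega|^2=4\omega$ and
$\nabla^2\omega=2g+O(r^2)$. Hence $\hat g=\omega^{-2}g$ has Schouten tensor
\[
\hat A=\omega^{-1}(\nabla^2\omega-2g)+A_g,\qquad|\hat A|_g\le C.
\]
Along the geodesic $\gamma(r)$ of $\pa M$ leaving $q$ in the direction $\theta$,
\[
\frac{\ud}{\ud r}\langle\nabla\omega,\nu\rangle
=\nabla^2\omega(\gamma',\nu)+\langle\nabla\omega,\nabla_{\gamma'}\nu\rangle
=-2rL_q(\theta,\theta)+O(r^2).
\]
Thus $\pa_\nu\log\omega=-L_q(\theta,\theta)+O(r)$ on $\pa M$.

Let $w=u-\log\omega$, so that $g_u=e^{-2w}\hat g$. We pass to the coordinates $y=x/r^2$, write
$\rho=|y|=1/r$, and use $D$ and $\Delta$ for Euclidean derivatives in $y$. In these coordinates
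$\hat g_{ij}=\delta_{ij}+O(\rho^{-1})$, $D\hat g_{ij}=O(\rho^{-2})$,
$\hat A_{ij}=O(\rho^{-4})$, and
\begin{equation}\label{eq:wn}
D_nw=\rho^{-2}\big(\kappa+\mathring L_q(\theta,\theta)+O(\rho^{-1})\big)
\qquad\text{on }\{y_n=0\}.
\end{equation}

Consider the tensor
\[
N=\nabla^2_{\hat g}w+\hat A
=A_u+\big(\tfrac12|\ud w|_{\hat g}^2\,\hat g-\ud w\otimes\ud w\big),
\qquad Q=\tr_{\hat g}N.
\]
The bracket has eigenvalues $\frac12|\ud w|^2_{\hat g}(-1,1,\dots,1)$, so it satisfies
\eqref{eq:cone}. Since $A_u$ does too, $N$ satisfies \eqref{eq:cone}, and $|Dw|^2\le CQ$.
Consequently $N_{ij}=O(Q)$ and $D_{ij}w=N_{ij}+O(\rho^{-2}\sqrt Q+\rho^{-4})$. Put
$\cE_0=\rho^{-1/2}Q+\rho^{-7/2}$, which bounds $\rho^{-2}\sqrt Q$, $\rho^{-1}Q$ and $\rho^{-4}$.
Then
\begin{equation}\label{eq:flatcone}
\Delta w=Q+O(\cE_0),\qquad
-\Big(\frac Q{n-2}+C\cE_0\Big)I\le D^2w\le(Q+C\cE_0)I.
\end{equation}

\emph{Step 2: Averaging.} Let $\tau=\log\rho$, let $\langle\cdot\rangle$ denote the mean over
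the hemisphere $|y|=\rho$, and define
\[
m(\tau)=\langle\rho\,\pa_\rho w\rangle,\qquad
J(\tau)=\langle\rho^2Q\rangle
+\frac1{\rho\,|\Sp^{n-1}_+|}\int_{\Sp^{n-2}}\kappa(\rho\theta)\,\ud\theta .
\]
Then $m^2\le CJ$. At $\tau_1=-\log r_1$ the hypothesis gives $m(\tau_1)\le C(\delta+r_1)$.

We average \eqref{eq:flatcone}, using
$\rho^2\Delta w=w_{\tau\tau}+(n-2)w_\tau+\Delta_{\Sp^{n-1}}w$ and
$\rho^2w_{\rho\rho}=w_{\tau\tau}-w_\tau$. The mean of $\Delta_{\Sp^{n-1}}w$ is computed from the
divergence theorem and \eqref{eq:wn}; the term $\mathring L_q(\theta,\theta)$ integrates to zero
over $\Sp^{n-2}$. With $\cE=e^{-\tau/2}J+e^{-3\tau/2}$ the result is
\begin{equation}\label{eq:ode}
m'+(n-2)m=J+O(\cE),\qquad-\frac J{n-2}-C\cE\le m'-m\le J+C\cE.
\end{equation}
Combining the equality with each of the two inequalities, we obtain $m'\ge-C\cE$ and
$m\ge-C\cE$. As $n\le4$, the latter and \eqref{eq:ode} give $m'+2m\ge J-C\cE$. Thus, for a fixed
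large $\tau_0$,
\begin{equation}\label{eq:J}
J\le2(m'+2m)+Ce^{-3\tau/2}\qquad\text{for }\tau\ge\tau_0.
\end{equation}
Insert \eqref{eq:J} into $m'\ge-C\cE$ and solve for $m'$. This gives
$m'+k(\tau)m\ge-Ce^{-3\tau/2}$ for a function $0\le k\le Ce^{-\tau/2}$. The integrating factor
$\exp\int_{\tau_0}^\tau k$ lies between $1$ and $C$, so integration up to $\tau_1$ yields
\begin{equation}\label{eq:m}
m(\tau)\le C(\delta+r_1+e^{-3\tau/2})\qquad\text{for }\tau_0\le\tau\le\tau_1.
\end{equation}

Set $S_0=e^{\tau_0+2}$ and $\zeta=\min\{\tau-\tau_0,1\}$. Multiply \eqref{eq:J} by
$\zeta^2e^{2\tau}$ and integrate by parts over $[\tau_0,\log S]$. Since
$4\zeta\zeta'|m|\le\frac12\zeta^2J+C\zeta'^2$, we find
\[
\frac12\int_{\tau_0}^{\log S}\zeta^2e^{2\tau}J\,\ud\tau\le2S^2m(\log S)+CS^{1/2}.
\]
Together with \eqref{eq:m}, this shows that
\begin{equation}\label{eq:small}
S\int_{\log S-1}^{\log S}J\,\ud\tau\le C\Lambda,\qquad\Lambda:=S(\delta+r_1)+S^{-1/2}.
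\end{equation}

\emph{Step 3: The boundary condition.} Let $\tilde w(y)=Sw(Sy)$ on the half annulus
$\Omega=\{e^{-1}<|y|<1,\ y_n>0\}$, and let $\Sigma$ be the flat part of $\pa\Omega$. By
\eqref{eq:flatcone} and \eqref{eq:small},
\[
\int_\Omega|D^2\tilde w|+\int_\Sigma\kappa(Sy)\le C\Lambda.
\]
The Poincar\'e and trace inequalities in $W^{1,1}(\Omega)$ provide a constant $\ell$ with
$\int_\Sigma|D_n\tilde w-\ell|\le C\Lambda$. In view of \eqref{eq:wn},
\[
\int_\Sigma\big||y|^{-2}\mathring L_q(\theta,\theta)-\ell\big|\le C\Lambda.
\]
The function $|y|^{-2}\mathring L_q(\theta,\theta)$ has integral zero over $\Sigma$. Hence
$|\ell|\le C\Lambda$, and then $|\mathring L(q)|\le C\Lambda$.
\end{proof}

\begin{remark}
In \cite{CW} boundary bubbles are excluded by comparing $\mathring L$ for the rescaled metrics
with $\mathring L$ for their limit. We were unable to reproduce that step: since
$|\mathring L_{\ve^{-2}g}|_{\ve^{-2}g}=\ve|\mathring L_g|_g$, the limit is umbilic whatever
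$\mathring L_g$ is. Lemma \ref{lem:neck} detects $\mathring L_g$ at the scale $1/S$, which does
not shrink with the bubble.
\end{remark}

\subsection{Compactness}

\begin{proposition}\label{prop:lower}
Assume that $\mathring L$ vanishes nowhere. For every $a_0>0$ there is $C$ such that all smooth
solutions of \eqref{eq:family} with $0\le a\le a_0$ and $0\le b\le1$ satisfy $u\ge-C$.
\end{proposition}

\begin{proof}
Suppose that $u_i$ are solutions, with parameters $a_i,b_i$, such that
$\log\ve_i:=\min u_i=u_i(x_i)\to-\infty$. Put $g_i=\ve_i^{-2}g$ and $v_i=u_i-\log\ve_i\ge0$. Then
$e^{-2v_i}g_i=g_{u_i}$, and $v_i$ solves \eqref{eq:general} on $(M,g_i)$ with right-hand sides
$fe^{-2v_i}+\ve_i^2a_i\psi$ and $ce^{-v_i}+\ve_ib_ih_g$.

In normal or Fermi coordinates the metrics $g_i$ converge smoothly to the flat metric, so the
constants of Section \ref{sec:local} are uniform in $i$. Theorem \ref{thm:local} first bounds
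$|\nabla v_i|_{g_i}$. Since $v_i(x_i)=0$, this bounds $v_i$ on every $g_i$-ball of fixed radius
about $x_i$. The theorem then bounds the second derivatives on such balls, and higher derivatives
are bounded as well. After passing to a subsequence there are two cases.

\medskip
\emph{Case 1: $d_g(x_i,\pa M)/\ve_i\to\infty$.} In $g_i$-normal coordinates at $x_i$, a
subsequence of $v_i$ converges in $C^2_{\mathrm{loc}}(\R^n)$. By Theorem \ref{thm:Liouville} the
limit is $v=\log(\alpha+\beta|x-\bar x|^2)$. Fix $R$ with $\beta R^2>\alpha$. As the boundary of
the exterior region, the sphere $|x-\bar x|=R$ has mean curvature
\[
e^v\Big(\frac{2\beta R}{\alpha+\beta R^2}-\frac1R\Big)>0
\]
in the metric $e^{-2v}|\ud x|^2$. For large $i$ remove the corresponding open ball from
$(M,g_{u_i})$. The new boundary component $\Sigma_i$ has $h>0$, while $h\ge0$ on $\pa M$ and
$\Ric\ge0$.

A shortest curve $\gamma:[0,l]\to\overline M$ from $\Sigma_i$ to $\pa M$ is a geodesic that meets
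these hypersurfaces only at its ends, and orthogonally. Summing the second variation of length
over $n-1$ parallel orthonormal normal fields, as in \cite{Frankel}, gives
\[
0\le-\int_0^l\Ric(\gamma',\gamma')-(n-1)\big(h(\gamma(0))+h(\gamma(l))\big)<0,
\]
a contradiction.

\medskip
\emph{Case 2: $d_g(x_i,\pa M)/\ve_i$ is bounded.} Let $q_i\in\pa M$ be nearest to $x_i$; we may
assume that $q_i\to q$. In $g_i$-Fermi coordinates at $q_i$, a subsequence of $v_i$ converges in
$C^2_{\mathrm{loc}}(\overline{\R^n_+})$. By Theorem \ref{thm:Liouville} the limit is again
$v=\log(\alpha+\beta|x-\bar x|^2)$. Given $\delta>0$, choose $R$ so that $r\pa_rv>2-\delta$ on
$r=R$. For any fixed $S\ge S_0$ and all large $i$, Lemma \ref{lem:neck} applies to $u_i$ at $q_i$
with $r_1=R\ve_i$. Letting $i\to\infty$ gives
\[
|\mathring L(q)|\le C(S\delta+S^{-1/2}).
\]
Now let $\delta\to0$ and then $S\to\infty$. We obtain $\mathring L(q)=0$, contrary to the
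assumption.
\end{proof}

\section{Existence of conformal metrics: Proof of Theorem \ref{thm:existence}}
\label{sec:existence}

Problem \eqref{eq:geometric} is a condition on the metric $g_u$ alone, and umbilicity is
conformally invariant. We may therefore replace $g$ by $e^{-2\ve\chi}g$, where $\chi$ is smooth,
$\pa_\nu\chi=1$ and $\ve>0$ is small. This keeps $\lambda(A_g)\in\Gamma_2^+$ and makes $h_g>0$.

Let $\psi=\sigma_2^{1/2}(A_g)$, and let $\bar u$ be the mean of $u$ over $M$. For $0\le t\le1$
consider
\begin{equation}\label{eq:path}
\begin{cases}
\sigma_2^{1/2}(A_u)=t^2fe^{-2u}+(1-t)e^{-\bar u}\psi,\quad\lambda(A_u)\in\Gamma_2^+
&\text{in }M,\\
\pa_\nu u=t(ce^{-u}-h_g)&\text{on }\pa M.
\end{cases}
\end{equation}
This is a variant of the nonlocal deformations in \cite{GV07,Chen09,CW}. At $t=1$ it is
\eqref{eq:geometric}.

\medskip
\emph{Step 1: At $t=0$ the only solution is $u=0$, and it is nondegenerate.} Since
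$\pa_\nu u=0$, at a maximum or minimum point of $u$ the gradient vanishes and the Hessian is
semidefinite, even if the point lies on $\pa M$. Comparing $A_u$ with $A_g$ at these points gives
$e^{-\bar u}\le1\le e^{-\bar u}$, so $\bar u=0$. Let $G^{ij}$ be the derivative of
$\sigma_2^{1/2}$ at $A_g$, a positive definite tensor. By concavity,
\[
G^{ij}\big(u_{ij}+u_iu_j-\tfrac12|\nabla u|^2g_{ij}\big)
\ge\sigma_2^{1/2}(A_u)-\sigma_2^{1/2}(A_g)=0.
\]
The strong maximum principle and Hopf's lemma show that $u$ is constant, hence zero. The
linearized problem at $u=0$ is $G^{ij}\phi_{ij}+\psi\bar\phi=0$, $\pa_\nu\phi=0$. The same
reasoning gives first $\bar\phi=0$ and then $\phi=0$.

\medskip
\emph{Step 2: Uniform estimates for $0<t\le1$.} We have
$\sigma_2^{1/2}(A_u)\le\tr A_u\le\Delta u+\tr A_g$ and
$\int_M\Delta u=-\int_{\pa M}\pa_\nu u\le\int_{\pa M}h_g$. Integrating \eqref{eq:path} and using
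Jensen's inequality, we get
\[
t^2e^{-2\bar u}+(1-t)e^{-\bar u}\le C.
\]
In particular $\bar u\ge-C$. The function $u-\log t$ solves \eqref{eq:family} with
$a=(1-t)e^{-\bar u}\le C$ and $b=1-t$. It is bounded below by Proposition \ref{prop:lower}, so
$|\nabla u|\le C$ by Theorem \ref{thm:local}.

Next consider a minimum point of $u$. If it lies on $\pa M$, then $\pa_\nu u\ge0$, that is,
$ce^{-u}\ge h_g>0$. If it is interior, then $A_u\ge A_g$ and $\bar u\geq u$ there, so
$\psi\le fe^{-2u}+e^{-u}\psi$. In both cases $\min u\le C$. Altogether $|u|\le C$, and the
right-hand side of the equation in \eqref{eq:path} is bounded away from zero. Theorem
\ref{thm:local} and regularity theory now bound $u$ in every $C^k(\overline M)$, with
$\lambda(A_u)$ in a fixed compact subset of $\Gamma_2^+$.

\medskip
\emph{Step 3: Degree.} Fix $0<\gamma<1$ and let
$\mathcal U=\{u\in C^{2,\gamma}(\overline M):\lambda(A_u)\in\Gamma_2^+\text{ on }\overline M\}$.
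Write \eqref{eq:path} as $\Phi(t,u)=0$ for the smooth map
\[
\Phi:[0,1]\times\mathcal U\to C^{\gamma}(\overline M)\times C^{1,\gamma}(\pa M)
\]
given by the differences of the two sides. Up to a term of rank one, $D_u\Phi$ is a linear
elliptic operator with an oblique boundary condition, so it is Fredholm of index zero. By Steps 1
and 2 the set $\Phi^{-1}(0)$ is compact. Fredholm maps are locally proper, so $\Phi$ is proper on
a closed neighborhood of this set. Hence Smale's mod $2$ degree \cite{Smale} of $\Phi(t,\cdot)$
at $0$ is defined and independent of $t$. It equals $1$ at $t=0$ by Step 1. Therefore
$\Phi(1,\cdot)$ has a zero, which is a smooth solution of \eqref{eq:geometric}. \qed

\end{document}
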